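\documentclass{article}

\title{A short proof that sums of two squares are biased\\ towards quadratic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\quadratic}{\chi_{-4}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Gorodetsky proved, under the generalized Riemann hypothesis, that sums of two squares in arithmetic progressions have a Chebyshev bias that holds on a set of natural density one, provided a certain combination of central $L$-values is nonzero. His proof builds an explicit formula out of Hankel integrals around the zeros of $L$-functions.

We give a short proof of the same theorem that uses no explicit formula and shifts no contour. We differentiate the generating function once, bound the derivative by Cauchy's inequality, and apply Plancherel's theorem to the right of the critical line. The argument also shows that the reciprocals of the exceptional integers have a finite sum.
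\end{abstract}

\section{Introduction}
\subsection{Review of the race between sums of two squares}
Write $S$ for the set of positive integers of the form $u^2+v^2$ with $u,v\in\mathbb{Z}$. These are the integers in which every prime $p\equiv 3\bmod 4$ appears to an even power. Put
\[ S(x;q,a)=\#\{n\le x:\ n\in S,\ n\equiv a \bmod q\}. \]
Landau \cite{Landau} found the asymptotic size of $S\cap[1,x]$, and Prachar \cite{Prachar} showed that $S(x;q,a)\sim S(x;q,b)$ whenever
\begin{equation}\label{eq:ab}
(ab,q)=1,\qquad a\equiv b\equiv 1 \bmod (4,q).
\end{equation}
One may then ask which of the two classes is usually ahead. In the corresponding race between primes each class leads on a set of positive logarithmic density. This was proved by Rubinstein and Sarnak \cite{RS} under the Generalized Riemann Hypothesis (GRH) and a linear independence hypothesis. Gorodetsky \cite{Gor} discovered that in $S$ one class can lead almost all of the time.

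\subsection{Main theorem and corollary}
Let $\chi_0$ be the principal character modulo $q$ and $\quadratic$ the nonprincipal character modulo $4$. Products of characters are taken pointwise. We call $\chi \bmod q$ \emph{admissible} if neither $\chi$ nor $\chi\quadratic$ is principal. If $\chi\quadratic$ is principal then $\chi$ is induced by $\quadratic$ and $4\mid q$. Hence \eqref{eq:ab} gives
\begin{equation}\label{eq:inadm}
\chi(a)=\chi(b)\qquad\text{for every inadmissible }\chi.
\end{equation}
Our purpose is to give a simpler proof of \cite[Thm.~1.1]{Gor}, which is the first assertion below.

\begin{thm}\label{thm:main}
Let $q\ge 1$, and suppose that $L(s,\chi)$ and $L(s,\chi\quadratic)$ satisfy GRH for every $\chi\bmod q$. Let $a,b$ be as in \eqref{eq:ab}, and suppose that
\[ C_{q,a,b}:=\sum_{\substack{\chi \bmod q\\ \chi^2=\chi_0}}(\chi(a)-\chi(b))\Big(1-\frac{\chi(2)}{\sqrt2}\Big)^{-1/2}\sqrt{L(\tfrac12,\chi)L(\tfrac12,\chi\quadratic)} \]
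is positive. Then the set $\mathcal{B}=\{n\ge 2: S(n;q,a)\le S(n;q,b)\}$ has natural density zero. More precisely, for $X\ge 10$,
\begin{equation}\label{eq:weighted}
\sum_{n\le X,\ n\in\mathcal{B}}\frac{\sqrt{\log n}}{n}\ll\log\log X.
\end{equation}
\end{thm}
By \eqref{eq:inadm}, only admissible characters contribute to $C_{q,a,b}$. For these the number under the square root is nonnegative (see the proof of Lemma~\ref{lem:cont}), and its nonnegative root is meant. If $a$ is a square modulo $q$ and $b$ is not, then no term is negative, so $C_{q,a,b}>0$ as soon as the central values are nonzero.

\begin{cor}\label{cor:recip}
Under the hypotheses of Theorem~\ref{thm:main}, the series $\sum_{n\in\mathcal{B}}1/n$ converges.
\end{cor}
Indeed, by \eqref{eq:weighted} the range $2^k<\log n\le 2^{k+1}$ contributes $O(k2^{-k/2})$ for each $k\ge1$.

\subsection{Comparison with earlier work}
The only previous proof we know of is the one in \cite{Gor}. It starts from a truncated Perron formula and, following Meng \cite{Meng}, moves the contour across the critical line, leaving a Hankel loop around each zero. The horizontal pieces, the vertical pieces and the loops are estimated separately. The loop at $1/2$ is treated by cases, with Hankel's formula supplying the main term. The other loops are bounded in mean square through a double sum over pairs of zeros.

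All of these steps are replaced here by one pointwise bound (Lemma~\ref{lem:deriv}) and one application of Plancherel's theorem (Proposition~\ref{prop:main}). No result of \cite{Gor} is assumed. We do take from it the shape of the main term and the factorization of the generating function, whose untwisted form is due to Shanks \cite{Shanks} and to Flajolet and Vardi \cite{FV}.

The tools are classical. Weighting a summatory function by $\log x$ and applying Plancherel's theorem to the derivative of its Dirichlet series is a step in the proof of Hal\'asz's theorem \cite{Halasz}, in particular in Montgomery's version (see \cite[Ch.~III.4]{Ten}). There it is done near $\Re s=1$, and we do it near $\Re s=1/2$. Lemma~\ref{lem:root} is a complex analogue of Glaeser's inequality for square roots \cite{Glaeser}. Its first step, bounding a function near a zero by means of its derivative, is also used in \cite[\S4]{Gor}.

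Exceptional sets of finite logarithmic measure, as in Corollary~\ref{cor:recip}, occur in work of Gallagher \cite{Gallagher} on the prime number theorem and of Sheth \cite{Sheth} on weighted prime races. For natural density results on such races see also Hayani \cite{Hayani}.

\section{Why one derivative is enough}
This section is motivation only. Up to harmless factors, the Dirichlet series of $\chi$ restricted to $S$ is $\sqrt{L(s,\chi)L(s,\chi\quadratic)}$, multiplied by $(s-1/2)^{-1/4}$ when $\chi$ is real. As Gorodetsky explains, the last factor produces a main term of size $\sqrt{x}(\log x)^{-3/4}$, which is the bias. Let $E(x)$ be the remainder.

Near a simple zero $\rho$ the derivative of the series has size $|s-\rho|^{-1/2}$. This fails to be square integrable on the critical line, but only by a logarithm. Differentiation corresponds to multiplication by $\log x$, so Plancherel's theorem suggests
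\[ \int_1^X \Big|\frac{E(x)\log x}{\sqrt x}\Big|^2\,\frac{dx}{x}\ll\log\log X. \]
Bounds for the measure $dx/x$ usually lead only to logarithmic densities. This one is so small that we may discard everything outside $[X/2,X]$. We still find that $E(x)$ is typically at most $\sqrt{x}(\log x)^{-1+o(1)}$, and that is enough because $1>3/4$.

\section{Preparatory lemmas}
From now on we assume GRH as in Theorem~\ref{thm:main}. We write $s=\sigma+it$, and implied constants may depend on $q$. Powers of $s-1/2$ take their principal values.

\subsection{Plancherel}
We use Plancherel's theorem in the form given to it by Paley and Wiener.
\begin{lem}\label{lem:PW}
Suppose that $\Phi(s)=\int_1^\infty f(x)x^{-s-1}\,dx$ converges absolutely for $\sigma>1$ and continues analytically to $\sigma>\alpha$. If $\int_{\mathbb{R}}|\Phi(\sigma+it)|^2\,dt\le M$ for all $\sigma>\alpha$, then
\[ \int_1^\infty|f(x)|^2x^{-2\alpha-1}\,dx\le \frac{M}{2\pi}. \]
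\end{lem}
\begin{proof}
By the Paley--Wiener theorem \cite[Thm.~19.2]{Rudin} there is a function $h$ with $\int_0^\infty|h|^2\le M/2\pi$ such that $\Phi(\alpha+z)=\int_0^\infty h(u)e^{-zu}\,du$ for $\Re z>0$. By uniqueness of Laplace transforms, $h(u)=f(e^u)e^{-\alpha u}$ almost everywhere.
\end{proof}

\subsection{$L$-function estimates}
We need four textbook facts.
\begin{lem}\label{lem:facts}
Fix a Dirichlet character $\psi$ and $\varepsilon>0$.
\begin{enumerate}
\item[(a)] If $\psi$ is nonprincipal, then $L(s,\psi)\ll|s|^{5/16+\varepsilon}$ for $\sigma\ge3/8$.
\item[(b)] If $L(s,\psi)$ satisfies GRH, then $L(s,\psi)^{\pm1}\ll|s|^{\varepsilon}$ for $\sigma\ge 3/4$, $|t|\ge1$.
\item[(c)] The number of zeros $1/2+i\gamma$ of $L(s,\psi)$ with $|\gamma-t|\le1$ is $O(\log(|t|+2))$.
\item[(d)] If $\psi$ is real and nonprincipal, then $L(s,\psi)$ has even order (possibly zero) at $s=1/2$.
\end{enumerate}
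\end{lem}
Part (a) is the convexity bound \cite[(5.20)]{IK}, part (b) is Littlewood's bound \cite[Thm.~5.19]{IK}, and part (c) is \cite[Thm.~10.17]{MV}. Part (d) holds because a real primitive character has root number $1$, so that its completed $L$-function is invariant under $s\mapsto1-s$ \cite[Thm.~9.17 and Cor.~10.8]{MV}. These sources treat primitive characters. An imprimitive character brings in finitely many Euler factors, which are bounded above and away from zero in $\sigma\ge3/8$.

\subsection{Analytic continuation}
Fix an admissible $\chi$ and set
\[ F(s)=\sum_{n\in S}\frac{\chi(n)}{n^s}\quad(\sigma>1),\qquad P(s)=\frac{L(s,\chi)L(s,\chi\quadratic)}{1-\chi(2)2^{-s}}. \]
The function $P$ is analytic in $\sigma>0$, and its zeros there lie on $\sigma=1/2$. These zeros may be branch points of $F$, but they are no obstacle to continuing $F^2$.

\begin{lem}\label{lem:cont}
The function $F$ continues analytically to $\sigma>1/2$. Moreover, there is $r\in(0,1/16]$ with the following properties.
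\begin{enumerate}
\item[(i)] If $\chi$ is real, then $(s-1/2)^{1/4}F(s)/s$ continues analytically to $|s-1/2|<4r$. Its value at $1/2$ is $\Gamma(1/4)C_q\sqrt{P(1/2)}$, where $C_q>0$ depends only on $q$.
\item[(ii)] Let $D$ be the half-plane $\sigma>3/8$ from which, if $\chi$ is real, we remove the points at distance at most $r$ from the ray $(-\infty,1/2]$. Then $F^2$ continues analytically to $D$, vanishes there only at zeros of $P$, and is $O(|s|^{2/3})$ there.
\end{enumerate}
\end{lem}
\begin{proof}
For $\sigma>1$ we have
\begin{equation}\label{eq:factor}
F^4=P^2R,\qquad R(s)=\Big(1-\frac{\chi(2)^2}{4^{s}}\Big)\frac{L(2s,\chi^2)}{L(2s,\chi^2\quadratic)}\prod_{p\equiv3\bmod 4}\Big(1-\frac{\chi(p)^4}{p^{4s}}\Big)^{-1}.
\end{equation}
To check this, put $y=\chi(p)p^{-s}$. If $p\not\equiv3\bmod4$, the Euler factors of $F,P,R$ at $p$ are $(1-y)^{-1}$, $(1-y)^{-2}$, $1$. If $p\equiv 3\bmod 4$, they are $(1-y^2)^{-1}$, $(1-y^2)^{-1}$, $(1-y^2)^{-2}$.

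The product in \eqref{eq:factor} converges absolutely for $\sigma>1/4$. The character $\chi^2\quadratic$ is odd, hence nonprincipal. So by GRH the function $R$ is analytic and zero-free in $\sigma>1/4$, apart from a simple pole at $1/2$ when $\chi$ is real. Put $\kappa=1/4$ if $\chi$ is real and $\kappa=0$ otherwise. Then $(s-1/2)^{4\kappa}R(s)$ has a zero-free analytic fourth root $H$ in $\sigma>1/4$, and $P$ has an analytic square root in $\sigma>1/2$. For a suitable choice of these roots,
\begin{equation}\label{eq:F}
F(s)=(s-1/2)^{-\kappa}\sqrt{P(s)}\,H(s),
\end{equation}
and this continues $F$ to $\sigma>1/2$.

(i) Let $\chi$ be real. Then $P$ is real and nonzero on $(1/2,\infty)$, and $(s-1/2)R(s)$ is real and nonzero on $(1/4,\infty)$. Both are positive for $s>1$, as is $F$. So in \eqref{eq:F} we may take $\sqrt P$ and $H$ positive on these intervals. As $\chi^2=\chi_0$, the function $R$ depends only on $q$, and hence so does $C_q:=2H(1/2)/\Gamma(1/4)>0$. By Lemma~\ref{lem:facts}(d), $P$ has even order at $1/2$. Thus $\sqrt P$ continues analytically to a disc $|s-1/2|<4r$ with $r\le 1/16$, and it is nonnegative at the centre by continuity. Now (i) follows from \eqref{eq:F}. For nonreal $\chi$ we take $r=1/16$.

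(ii) Squaring \eqref{eq:F} gives the continuation and the claim about zeros, and $|F^2|=|P||R|^{1/2}$. For $|t|\ge1$ this is $O(|s|^{5/8+\varepsilon})$ by Lemma~\ref{lem:facts}(a) and (b), and $5/8<2/3$. For $|t|\le1$ it is bounded, because $D$ stays away from the possible pole of $R$.
\end{proof}

\section{Cauchy estimates}
The next lemma deals with all zeros at once, whatever their multiplicities and spacing.
\begin{lem}\label{lem:root}
Let $g$ be analytic with $|g|\le M$ on the disc $|z-s|\le2r$, and suppose $g(s)\ne0$. Let $d$ be the smaller of $r$ and the distance from $s$ to the zeros of $g$. If $f$ is an analytic square root of $g$ near $s$, then
\[ |f^{(k)}(s)|\le k!\,(2M/r)^{1/2}\,d^{1/2-k}\qquad(k\ge1). \]
\end{lem}
\begin{proof}
We claim that $|g(z)|\le2dM/r$ for $|z-s|\le d$. This is clear if $d=r$. If $d<r$, then $g$ vanishes at a point of this disc, and $|g'|\le M/r$ throughout it by Cauchy's inequality, so the claim holds again. Since $g$ has no zeros in $|z-s|<d$, the function $f$ extends analytically to that disc, where $|f|\le(2dM/r)^{1/2}$. Apply Cauchy's inequality to $f$.
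\end{proof}

Put $c_\chi=C_q\sqrt{P(1/2)}$ if $\chi$ is real and $c_\chi=0$ otherwise. For $\sigma>1/2$ define
\[ \Psi(s)=\frac{F(s)}{s}-\frac{c_\chi\Gamma(1/4)}{(s-1/2)^{1/4}}. \]
Let $Z$ consist of the point $1/2$ and the zeros of $P$ on the critical line, and let $d(s)=\min\{1,\operatorname{dist}(s,Z)\}$. Only the case $k=1$ of the following bound is needed for Theorem~\ref{thm:main}.

\begin{lem}\label{lem:deriv}
For each fixed $k\ge1$ we have $\Psi^{(k)}(s)\ll|s|^{-2/3}d(s)^{1/2-k}$, uniformly in $\sigma>1/2$.
\end{lem}
\begin{proof}
Suppose first that $\chi$ is real and $|s-1/2|\le3r$. By Lemma~\ref{lem:cont}(i), $\Psi(s)$ is $(s-1/2)^{3/4}$ times a function analytic in $|s-1/2|<4r$. So $\Psi^{(k)}(s)\ll|s-1/2|^{3/4-k}\le d(s)^{1/2-k}$, while $|s|\asymp1$.

In all other cases the disc $|z-s|\le2r$ lies in $D$. By Lemma~\ref{lem:cont}(ii) we may apply Lemma~\ref{lem:root} to $g(z)=F(z)^2/z^2$, with $M\ll|s|^{-4/3}$ and $d\ge r\,d(s)$. This gives the required bound for the $k$th derivative of $F(s)/s$. The second term of $\Psi$ is present only for real $\chi$. In that case $|s-1/2|>3r$, so its $k$th derivative is $O(|s|^{-5/4})$.
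\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\subsection{Character sum estimates}
For admissible $\chi$ and $x>1$ let
\[ E(x,\chi)=\sum_{n\le x,\ n\in S}\chi(n)-c_\chi\frac{\sqrt x}{(\log x)^{3/4}}. \]
\begin{proposition}\label{prop:main}
For $X\ge10$ we have
\[ \int_1^X|E(x,\chi)|^2(\log x)^2\,\frac{dx}{x^2}\ll\log\log X. \]
\end{proposition}
\begin{proof}
Partial summation and Euler's integral for $\Gamma(1/4)$ give
\begin{equation}\label{eq:mellin}
\Psi(s)=\int_1^\infty E(x,\chi)x^{-s-1}\,dx,\qquad -\Psi'(s)=\int_1^\infty E(x,\chi)(\log x)x^{-s-1}\,dx
\end{equation}
for $\sigma>1$, both integrals converging absolutely. Let $\delta=1/\log X$ and $\sigma>1/2+\delta$. Either $d(s)=1$, or $d(s)=|s-\rho|<1$ for some $\rho\in Z$, and then $|s|\asymp|\rho|$. Hence Lemma~\ref{lem:deriv} gives
\[ \int_{\mathbb{R}}|\Psi'(\sigma+it)|^2\,dt\ll\int_{\mathbb{R}}\frac{dt}{|s|^{4/3}d(s)}\ll1+\sum_{\rho\in Z}\frac{1}{|\rho|^{4/3}}\int_{-1}^{1}\frac{dv}{\sqrt{\delta^2+v^2}}\ll\log\frac1\delta, \]
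the sum over $\rho$ being convergent by Lemma~\ref{lem:facts}(c). Now apply Lemma~\ref{lem:PW} with $\Phi=-\Psi'$ and $\alpha=1/2+\delta$, and note that $x^{-2\delta}\ge e^{-2}$ for $x\le X$.
\end{proof}

\subsection{Conclusion of proof}\label{sec:conclusion}
By \eqref{eq:inadm} and the orthogonality relations,
\[ S(x;q,a)-S(x;q,b)=c\,\frac{\sqrt x}{(\log x)^{3/4}}+E(x), \]
where
\[ c=\frac{C_qC_{q,a,b}}{\phi(q)}>0,\qquad E(x)=\frac1{\phi(q)}\sum_{\chi\text{ admissible}}\big(\overline{\chi}(a)-\overline{\chi}(b)\big)E(x,\chi). \]
If $n\in\mathcal{B}$, then $S(x;q,a)\le S(x;q,b)$ on all of $[n,n+1)$. On that interval we therefore have $|E(x)|\ge c\sqrt x(\log x)^{-3/4}$, and so
\[ \int_n^{n+1}|E(x)|^2(\log x)^2\,\frac{dx}{x^2}\ge c^2\,\frac{\sqrt{\log n}}{n+1}. \]
Summing over $n\le X$ in $\mathcal{B}$ and applying Proposition~\ref{prop:main} to each character, we obtain \eqref{eq:weighted}. Finally, $\sqrt{\log x}/x$ decreases for $x\ge2$, so \eqref{eq:weighted} implies
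\[ \#(\mathcal{B}\cap[1,X])\ll\frac{X\log\log X}{\sqrt{\log X}}=o(X). \]
Theorem~\ref{thm:main} is proved. \qed

\section{A variation}
The proof in \cite{Gor} shows that the mean square of $E(x)$ over $[X,2X]$ is $O(X/(\log X)^{5/2})$. That is more than the theorem needs, and on a single dyadic interval it is more than Proposition~\ref{prop:main} gives. A second derivative recovers this estimate and slightly improves it. The improvement is due to Lemma~\ref{lem:facts}(d) and the fact that $\chi^2\quadratic$ is never principal, and these could equally be inserted into the argument of \cite{Gor}.

\begin{proposition}
For admissible $\chi$ and $X\ge10$ we have
\[ \frac1X\int_X^{2X}|E(x,\chi)|^2\,dx\ll\frac{X}{(\log X)^3}. \]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:main} and Cauchy--Schwarz, the integrals in \eqref{eq:mellin} converge absolutely for $\sigma>1/2$, so \eqref{eq:mellin} holds there. Let $U=\log X$ and $\sigma=1/2+1/U$. Then $\Psi''(\sigma+it)$ is the Fourier transform of the integrable function $h(u)=u^2E(e^u,\chi)e^{-\sigma u}\mathbf{1}_{u>0}$. Let
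\[ w(u)=\frac{\sin(u-U)}{u-U}=\frac12\int_{-1}^1e^{iv(u-U)}\,dv. \]
By Lemma~\ref{lem:deriv} with $k=2$ and Lemma~\ref{lem:facts}(c),
\[ |\widehat{hw}(t)|\le\frac12\int_{t-1}^{t+1}|\Psi''(\sigma+iv)|\,dv\ll\frac{\log(|t|+2)}{(|t|+2)^{2/3}}\int_{\mathbb{R}}\frac{dv}{(U^{-2}+v^2)^{3/4}}\ll\frac{\log(|t|+2)}{(|t|+2)^{2/3}}\,\sqrt U. \]
Plancherel's theorem gives $\int|hw|^2\ll U$. On $[U,U+\log2]$ we have $|h(u)w(u)|\asymp U^2X^{-1/2}|E(e^u,\chi)|$, and the result follows on putting $x=e^u$.
\end{proof}
Using this in \S\ref{sec:conclusion} on dyadic intervals gives $\#(\mathcal{B}\cap[1,X])\ll X/(\log X)^{3/2}$.

\end{document}
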